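\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfl}{\mathfrak{l}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfu}{\mathfrak{u}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\CQB}{\mathrm{CQB}}
\newcommand{\dCQB}{{}^{d}\mathrm{CQB}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Cross quadratic bisectional curvature]{Cross quadratic bisectional
curvature of K\"ahler C-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

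\begin{abstract}
    Ni and Zheng conjectured that every K\"ahler C-space has nonnegative cross
    quadratic bisectional curvature $\CQB$ and positive dual curvature
    $\dCQB$, and that $\CQB$ is positive unless the space is a $\PP^1$-bundle.
    We prove both conjectures, for all Lie types and all second Betti numbers.
    The statements about $\CQB$ hold for every invariant K\"ahler metric.
    Positivity of $\dCQB$ holds for the K\"ahler--Einstein metric, and can
    fail for other invariant metrics. For the K\"ahler--Einstein metric we
    also find the largest eigenvalue of the Calabi--Vesentini curvature
    operator, and give a lower bound for the smallest eigenvalue which is
    attained by two infinite families. The lower bound comes from an identity
    expressing the curvature operator plus a Ricci term as a sum of squares.
\end{abstract}
\maketitle

\section{Introduction}

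The \emph{cross quadratic bisectional curvature} of a K\"ahler manifold and its
\emph{dual} are the Hermitian forms on $T^{1,0} \otimes T^{1,0}$ given in a
unitary frame by
\begin{equation}\label{E:cqb}
\begin{aligned}
    \CQB(A) & = \sum \Ric_{k\bar{l}} A_{ik} \overline{A_{il}}
        - \sum R_{i\bar{j}k\bar{l}} A_{ik} \overline{A_{jl}}, \\
    \dCQB(A) & = \sum \Ric_{k\bar{l}} A_{ik} \overline{A_{il}}
        + \sum R_{i\bar{j}k\bar{l}} A_{ik} \overline{A_{jl}}.
\end{aligned}
\end{equation}
Ni introduced these forms in \cite{Ni21}, regarding $A$ as a linear map between
$T^{0,1}$ and $T^{1,0}$. For a unit vector $X$, the number $\CQB(X \otimes X)$
is the orthogonal Ricci curvature $\Ric^{\perp}(X)$ studied in \cite{NWZ21}.
The dual form is the Nakano form of the tangent bundle twisted by the
anticanonical bundle, so a compact manifold with $\dCQB > 0$ is locally rigid.
Positivity of either form forces a compact manifold to be Fano \cite{NZ19}.

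A \emph{K\"ahler C-space} is a compact simply-connected homogeneous K\"ahler
manifold, or equivalently a generalized flag variety $G/P$. By Mok's theorem
\cite{Mo88}, only the Hermitian symmetric ones carry K\"ahler metrics of
nonnegative bisectional curvature, and one would like a weaker curvature
condition satisfied by all of them. Nonnegativity of the quadratic bisectional
curvature was a candidate, but Chau and Tam found that it fails for many
C-spaces with $b_2=1$ \cite{CT13}. Ni and Zheng proposed the forms
(\ref{E:cqb}) instead, and conjectured in \cite{NZ19}:
\begin{equation}\label{E:conj1}
    \parbox{4.3in}{Every K\"ahler C-space has $\CQB \geq 0$ and $\dCQB > 0$.}
\end{equation}
They also stated a strengthened conjecture:
\begin{equation}\label{E:conj2}
    \parbox{4.3in}{Every K\"ahler C-space which is not a $\PP^1$-bundle has
    $\CQB > 0$.}
\end{equation}
For a K\"ahler--Einstein metric with $\Ric = \mu g$, the two forms are
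represented by $\mu - Q$ and $\mu + Q$, where $Q$ is the curvature operator of
Calabi and Vesentini. The eigenvalues of $Q$ were found for Hermitian symmetric
spaces in \cite{CV60} and \cite{Bo60}, and Itoh studied them for C-spaces with
$b_2 = 1$ \cite{It78}. Building on Itoh's calculations, Ni verified the
inequalities for the C-spaces of classical type with $b_2=1$ \cite{Ni21}. Ni
and Zheng gave irreducible examples satisfying (\ref{E:conj1}) with $b_2$
arbitrarily large. As far as we know, both conjectures have remained open in
general.

In this paper we prove (\ref{E:conj1}) and (\ref{E:conj2}) for the
K\"ahler--Einstein metric on every C-space, in a quantitative form. Let $\iota$
and $\nu$ be the smallest and largest anticanonical degrees of the irreducible
torus-stable curves in $G/P$. We show that
\begin{equation}\label{E:pinch}
    \left(\frac{2}{\nu} - 1\right) \mu \ \leq\ Q \ \leq\ \frac{2}{\iota}\, \mu.
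\end{equation}
This implies the conjectures, because $\iota \geq 2$ and $\iota = 2$ only for
$\PP^1$-bundles. The upper bound is always attained. The lower bound is
attained by even-dimensional quadrics and by the varieties of point-hyperplane
flags. The two halves of (\ref{E:conj1}) behave differently away from the
Einstein metric: $\CQB$ is nonnegative for every invariant K\"ahler metric,
while $\dCQB$ takes negative values for some invariant metrics on the variety
of full flags in $\C^6$. We do not address the converse question of whether
these curvature conditions imply homogeneity.

The proofs do not use the classification of root systems. The upper bound is
elementary, and follows from the Gauss equation for an embedding into a product
of projective spaces. For the lower bound we write curvature plus a Ricci term
as a sum of squares. Identities of this kind were proved for loop algebras by
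Fishel, Grojnowski, and Teleman \cite{FGT08}, and for parahorics by Slofstra
\cite{Sl11}. In those papers the coefficient bundle carries the metric induced
by the Killing form. On the tangent bundle of $G/P$ that metric is usually not
K\"ahler, and (\ref{E:cqb}) requires the curvature of the K\"ahler metric
itself. We show that on each weight space this curvature is a multiple of a
split Casimir operator, built from the connection in place of a representation.
This is what allows us to complete the square.

\subsection{Organization}
Section \ref{S:overview} states the results and derives the conjectures from
Theorems \ref{T:cqb} and \ref{T:squares}. Section \ref{S:curvature} calculates
the curvature and proves Theorem \ref{T:squares}. Section \ref{S:gauss} proves
Theorem \ref{T:cqb}. Section \ref{S:examples} shows that the lower bound is
sharp and that the Einstein condition cannot be dropped.

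\tableofcontents

\section{Curvature bounds for C-spaces}\label{S:overview}

\subsection{Notation and terminology}\label{SS:notation}

Our curvature convention is that the Fubini--Study metric $g_{i\bar{j}} =
\partial_i \partial_{\bar{j}} \log(1+|z|^2)$ has $R_{i\bar{j}k\bar{l}} =
g_{i\bar{j}} g_{k\bar{l}} + g_{i\bar{l}} g_{k\bar{j}}$. The self-adjoint
operator $Q$ on $T^{1,0} \otimes T^{1,0}$ is defined by
\begin{equation*}
    (Q(X \otimes Z), Y \otimes W) = R(X,\overline{Y},Z,\overline{W}).
\end{equation*}
By the K\"ahler symmetries, $Q$ preserves the symmetric tensors and kills the
skew tensors. We write $R(A) = (QA,A)$. If $g_1$ and $g_2$ are Hermitian forms,
then $(g_1 \otimes g_2)(A)$ is the value of their tensor product on $(A,A)$.
Thus $\CQB = g \otimes \Ric - R$ and $\dCQB = g \otimes \Ric + R$. A
$\PP^1$-bundle is a holomorphic fibre bundle with fibre $\PP^1$, possibly over
a point.

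Let $G$ be a simply-connected complex semisimple group with Lie algebra $\mfg$
and maximal compact subgroup $K$. Let $\mfh$ be the complexified Lie algebra of
a maximal torus of $K$. Denote the simple roots by $\alpha_i$, the fundamental
weights by $\omega_i$, and half the sum of the positive roots by $\rho$. We use
$\la\,,\ra$ for the invariant bilinear form on $\mfg$ and for the induced form
on $\mfh^*$, scaled on each simple factor so that long roots have squared
length $2$. Let $x \mapsto x^*$ be the antilinear map which is $-1$ on the Lie
algebra of $K$. Then $[x,y]^* = [y^*,x^*]$, and $\{x,y\} = \la x,y^* \ra$ is a
positive-definite Hermitian form with
\begin{equation*}
    \{[v,x],y\} = \{x,[v^*,y]\}.
\end{equation*}
Its norm is written $\|\cdot\|$. Choose root vectors $e_\alpha$ with
$\|e_\alpha\|=1$, and put $e_i = e_{\alpha_i}$. The element
$[e_\alpha,e_\alpha^*]$ of $\mfh$ is then dual to $\alpha$.

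A nonempty set $\Sigma$ of nodes of the Dynkin diagram determines a
decomposition $\mfg = \overline{\mfu} \oplus \mfl \oplus \mfu$. Here $\mfl$ is
the Levi subalgebra with simple roots $\alpha_j$, $j \notin \Sigma$, the
subalgebra $\mfu$ is spanned by the remaining positive root vectors, and
$\overline{\mfu} = \{x^* : x \in \mfu\}$. We set $M = G/P$, where $P$ has Lie
algebra $\mfp = \overline{\mfu} \oplus \mfl$. The holomorphic tangent space at
the base point is $\mfg/\mfp$, which we identify with $\mfu$. Let $\pi$ be the
resulting action of $\mfp$ on $\mfu$ and on $\mfu \otimes \mfu$. For $x \in
\mfu$, the vector $\pi(v) x$ is the $\mfu$-component of $[v,x]$. We regard
$S^2 \mfu$ as the space of symmetric tensors in $\mfu \otimes \mfu$.

For a real weight $\xi$, let $J_\xi$ be the derivation of $\mfg$ which kills
$\mfh$ and multiplies $e_\alpha$ by $\la \xi,\alpha \ra$. The $K$-invariant
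K\"ahler metrics on $M$ are
\begin{equation*}
    g_\xi(x,y) = \{J_\xi x,y\}, \qquad
        \xi = \sum_{i \in \Sigma} \xi_i \omega_i, \quad \xi_i > 0,
\end{equation*}
and every K\"ahler C-space arises in this way \cite[Chapter 8]{Be87}. When
$\xi$ is fixed, we write $(\,,)$ and $|\cdot|$ for $g_\xi$ and its norm, both
on $\mfu$ and on $\mfu \otimes \mfu$. Let $\delta$ be the sum of the roots of
$\mfu$. Every $g_\xi$ has Ricci tensor $g_\delta$; we check the normalization
in Lemma \ref{L:ricci}. Hence $g_\delta$ is K\"ahler--Einstein with $\mu=1$.
It is the only K\"ahler--Einstein metric on $M$ up to scaling and automorphisms
\cite{BM87}.

\subsection{Anticanonical degrees}

Let $\rho_\mfl$ be half the sum of the positive roots of $\mfl$. Since $\delta
= 2\rho - 2\rho_\mfl$, we have
\begin{equation}\label{E:deltai}
    \delta = \sum_{i \in \Sigma} \delta_i \omega_i, \qquad
        \delta_i = 2 - \la 2\rho_\mfl, \alpha_i^\vee \ra.
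\end{equation}
So $\delta_i$ is an integer which is at least $2$, and $\delta_i=2$ exactly
when $\alpha_i$ is orthogonal to all simple roots of $\mfl$.
\begin{defn}
    We set $\iota = \min_{i \in \Sigma} \delta_i$, and $\nu = \max_\alpha \la
    \delta,\alpha^\vee \ra$, where $\alpha$ runs through the roots of $\mfu$.
\end{defn}
The integer $\la \delta,\alpha^\vee \ra$ is the anticanonical degree of the
torus-stable curve tangent to $e_\alpha$, so this agrees with the description
in the introduction. If $h$ is the largest Coxeter number of a simple factor of
$\mfg$, then
\begin{equation}\label{E:coxeter}
    2 \leq \iota \leq \nu \leq 2(h-1).
\end{equation}
For the last inequality, let $\gamma^\vee$ be the highest coroot of the simple
factor containing $\alpha$. Both $\delta$ and $\gamma^\vee$ are dominant, so
$\la \delta,\alpha^\vee \ra \leq \la \delta,\gamma^\vee \ra \leq \la 2\rho,
\gamma^\vee \ra \leq 2(h-1)$.

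When $\Sigma$ is a single node, $\iota$ is the Fano index. For the exceptional
groups the values are as follows, with the nodes in Bourbaki's order.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c}
    \hline
    Type & $\iota$ & $\nu$ \\
    \hline
    $G_2$ & $5,3$ & $10,9$ \\
    $F_4$ & $8,5,7,11$ & $16,20,21,22$ \\
    $E_6$ & $12,11,9,7,9,12$ & $12,22,18,21,18,12$ \\
    $E_7$ & $17,14,11,8,10,13,18$ & $34,28,33,32,30,26,18$ \\
    $E_8$ & $23,17,13,9,11,14,19,29$ & $46,51,52,54,55,56,57,58$ \\
    \hline
\end{tabular}
\end{center}

\subsection{The form $\CQB$ for invariant metrics}

\begin{thm}\label{T:cqb}
    Let $g$ be any invariant K\"ahler metric on $M$. Then
    \begin{equation*}
        R(A) \leq \frac{2}{\iota}\, (g \otimes \Ric)(A)
    \end{equation*}
    for all $A \in \mfu \otimes \mfu$, and equality holds for $A = e_i \otimes
    e_i$ when $\delta_i = \iota$. In particular $\CQB \geq 0$. The null space
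    of $\CQB$ is spanned by the tensors $e_i \otimes e_i$ with $i \in \Sigma$
    and $\delta_i = 2$.
\end{thm}
Theorem \ref{T:cqb} is proved in Section \ref{S:gauss}. It gives
(\ref{E:conj2}), and also determines which C-spaces admit metrics of positive
orthogonal Ricci curvature.
\begin{cor}\label{C:equiv}
    The following are equivalent for a K\"ahler C-space $M$:
    \begin{enumerate}
        \item[(a)] Every invariant K\"ahler metric on $M$ has $\CQB > 0$.
        \item[(b)] Some K\"ahler metric on $M$ has $\Ric^{\perp} > 0$.
        \item[(c)] $M$ is not a $\PP^1$-bundle.
        \item[(d)] $\iota \geq 3$.
    \end{enumerate}
\end{cor}
\begin{proof}
    Clearly (a) implies (b), and (d) implies (a) by Theorem \ref{T:cqb}.

    That (b) implies (c) is a case of the obstruction from rational curves in
    \cite{NWZ21}, which we recall. Let $C \subset M$ be a smooth compact curve,
    and give its normal bundle $N$ the quotient metric. On a unit tangent
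    vector $X$ to $C$, the curvature of $\det N$ is $\Ric(X,\overline{X})$
    minus the curvature of $C$. By the Gauss equation this is at least
    $\Ric^\perp(X)$. So (b) gives $\deg N > 0$, whereas a fibre of a
    $\PP^1$-bundle has trivial normal bundle.

    Finally, suppose that $\delta_i = 2$ for some $i \in \Sigma$. Then
    $\alpha_i$ is orthogonal to the roots of $\mfl$, so the parabolic $P'$
    belonging to $\Sigma \setminus \{i\}$ has Lie algebra $\mfp \oplus \C e_i$.
    Thus $G/P \to G/P'$ is a $\PP^1$-bundle, and (c) implies (d).
\end{proof}

\subsection{The dual form for the Einstein metric}

\begin{thm}\label{T:einstein}
    Let $g$ be a K\"ahler--Einstein metric on $M$ with $\Ric = \mu g$. The
    largest eigenvalue of $Q$ is $2\mu/\iota$, and the smallest is at least
    $(2/\nu - 1)\mu$. Consequently
    \begin{equation*}
        \dCQB(A) \ \geq\ \frac{2\mu}{\nu}\, |A|^2 \ \geq\
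            \frac{\mu}{h-1}\, |A|^2
    \end{equation*}
    for all $A \in T^{1,0} \otimes T^{1,0}$.
\end{thm}
Theorems \ref{T:cqb} and \ref{T:einstein} together give (\ref{E:conj1}). The
lower bound follows from the next identity, which holds for every invariant
K\"ahler metric. Let $\{x_k\}$ be the unit root vectors in $\mfu$, and let
$\{y_j\}$ be a basis of $\mfl$ which is orthonormal for $\{\,,\}$.
\begin{thm}\label{T:squares}
    Give $M$ the metric $g_\xi$. If $A \in S^2 \mfu$ has weight $\lambda$, then
    \begin{equation}\label{E:squares}
        \la \delta,\lambda \ra\, |A|^2 + \la \xi,\lambda \ra\, R(A) =
            \sum_j |\pi(y_j) A|^2 + 2 \sum_k |\pi(x_k^*) A|^2.
    \end{equation}
\end{thm}
The proof of Theorem \ref{T:squares} occupies Section \ref{S:curvature}.

\begin{proof}[Proof of Theorem \ref{T:einstein} from Theorems \ref{T:cqb} and
\ref{T:squares}]
    We may take $g = g_\delta$ and $\mu=1$. Theorem \ref{T:cqb} then says that
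    the largest eigenvalue is $2/\iota$. On skew tensors $Q$ is zero, and $0
    \geq 2/\nu-1$ by (\ref{E:coxeter}). It remains to bound $Q$ from below on
    $S^2\mfu$.

    The operator $Q$ commutes with $K \cap P$, and hence with $\mfl$. So every
    eigenspace of $Q$ in $S^2\mfu$ contains a highest weight vector $A$ for
    $\mfl$. Its weight is $\lambda = \alpha + \beta$ for some roots
    $\alpha,\beta$ of $\mfu$, and in particular $\la \delta,\lambda \ra > 0$.
    The adjoint of $\pi(y_j)$ is $\pi(y_j^*)$, and $\sum_j \pi(y_j^*)\pi(y_j)$
    is the Casimir operator of $\mfl$. Hence (\ref{E:squares}) becomes
    \begin{equation}\label{E:highest}
        \la \delta,\lambda \ra \left( |A|^2 + R(A) \right) =
            \la \lambda, \lambda + 2\rho_\mfl \ra\, |A|^2
            + 2 \sum_k |\pi(x_k^*) A|^2.
    \end{equation}
    As $\lambda$ is dominant for $\mfl$, the right side is at least $\la
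    \lambda,\lambda \ra |A|^2$. Therefore it is enough to show that
    \begin{equation}\label{E:rootbound}
        \la \delta,\lambda \ra \leq \frac{\nu}{2} \la \lambda,\lambda \ra.
    \end{equation}
    For roots of $\mfu$ this holds by the definition of $\nu$. If $\la
    \alpha,\beta \ra < 0$, then $\lambda$ is itself a root of $\mfu$. If $\la
    \alpha,\beta \ra \geq 0$, then $\la \lambda,\lambda \ra \geq \la
    \alpha,\alpha \ra + \la \beta,\beta \ra$, and (\ref{E:rootbound}) follows
    by adding the inequalities for $\alpha$ and $\beta$.
\end{proof}
If $\mfu$ is abelian, so that $M$ is Hermitian symmetric, then
$\pi(\overline{\mfu}) = 0$. In that case (\ref{E:highest}) expresses every
eigenvalue of $Q$ on $S^2 \mfu$ through the Casimir operator of $\mfl$, and
recovers the values of \cite{CV60} and \cite{Bo60}.

The last two results, proved in Section \ref{S:examples}, mark the limits of
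Theorem \ref{T:einstein}.
\begin{prop}\label{P:sharp}
    The smallest eigenvalue of $Q$ for the K\"ahler--Einstein metric is equal
    to $(2/\nu-1)\mu$ in the following cases:
    \begin{enumerate}
        \item[(a)] the quadric of even dimension $n \geq 4$, with $\mfg =
            \mathfrak{so}_{n+2}$ and $\nu = n$;
        \item[(b)] the variety of point-hyperplane flags in $\PP^r$, $r \geq
            2$, with $\mfg = \mathfrak{sl}_{r+1}$ and $\nu = 2r = 2(h-1)$.
    \end{enumerate}
\end{prop}
\begin{prop}\label{P:noneinstein}
    The variety of full flags in $\C^6$ has invariant K\"ahler metrics for
    which $\dCQB$ takes negative values.
\end{prop}

\section{The curvature calculation and the sum of squares}\label{S:curvature}

Throughout this section the metric $g_\xi$ is fixed, and $\dagger$ denotes the
adjoint with respect to it. An eigenvector of $J_\xi$ is called
\emph{homogeneous}, and its eigenvalue is its \emph{degree}. Thus $\mfu$ is the
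part of $\mfg$ of positive degree, and $\mfp$ is the part of degree at most
zero.

\subsection{The Chern connection}

Sections of $T^{1,0} M$ are the $(K \cap P)$-equivariant functions $f : K \to
\mfu$. An invariant connection has the form
\begin{equation*}
    \nabla_v f = vf + \Lambda(v) f,
\end{equation*}
where $v \in \mfg$ acts as a complex left-invariant vector field on $K$, and
$\Lambda : \mfg \to \End(\mfu)$ is a linear map agreeing with $\pi$ on $\mfl$.
Its curvature at the base point is $[\Lambda(v),\Lambda(v')] - \Lambda([v,v'])$
\cite[Chapter X]{KN69}.

Now take $\nabla$ to be the Chern connection of $g_\xi$. Local holomorphic
sections come from $P$-equivariant holomorphic functions on open subsets of
$G$, so they satisfy $vf = -\pi(v) f$ for $v \in \mfp$. The directions of type
$(0,1)$ are those in $\overline{\mfu}$, and hence $\Lambda = \pi$ on all of
$\mfp$. Since $\nabla$ preserves the metric, $\Lambda(v^*) =
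\Lambda(v)^\dagger$ for all $v \in \mfg$. The complex conjugate of $y \in \mfu$
is $-y^*$, so the curvature endomorphism is
\begin{equation}\label{E:endo}
    R(x,\overline{y}) = \Lambda([x,y^*]) - [\Lambda(x),\Lambda(y^*)],
\end{equation}
and $R(x,\overline{y},z,\overline{w}) = (R(x,\overline{y})z,w)$. This
description of the connection is standard; compare \cite{It78} and \cite{Fr88}.
We use it in the following form.
\begin{lemma}\label{L:connection}
    If $x,y \in \mfu$ have degrees $a$ and $b$, then for all $v \in \mfg$,
    \begin{equation*}
        (\Lambda(v)x,y) = \min(a,b)\, \{[v,x],y\}.
    \end{equation*}
\end{lemma}
\begin{proof}
    We may assume that $v$ is homogeneous. If $v \in \mfp$, the left side is
    $b\{[v,x],y\}$, which vanishes unless $b \leq a$. If $v \in \mfu$, the left
    side is $(x,\pi(v^*)y) = a\{[v,x],y\}$, which vanishes unless $a < b$.
\end{proof}

\subsection{The Ricci tensor and the derivation $J_\delta$}

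\begin{lemma}\label{L:ricci}
    For $x,y \in \mfu$ we have
    \begin{equation*}
        \Ric(x,\overline{y}) = \sum_k \{[[x,y^*],x_k],x_k\}
            = \{J_\delta x,y\}.
    \end{equation*}
\end{lemma}
\begin{proof}
    Taking the trace of (\ref{E:endo}) gives $\Ric(x,\overline{y}) = \tr
    \Lambda([x,y^*])$. By Lemma \ref{L:connection} this trace is the middle
    expression, which equals $\la [x,y^*], \sum_k [x_k,x_k^*] \ra$. The element
    $\sum_k [x_k,x_k^*]$ is dual to $\delta$, so it acts on $\mfg$ by
    $J_\delta$.
\end{proof}

The next lemma is the analogue of Theorem \ref{T:squares} for $\mfu$ itself.
Equation (\ref{E:killing}) in its proof is the degree one case of Kostant's
formula for the Laplacian \cite{Ko61}. We derive it by a trace argument, as in
\cite[Section 3.2]{Sl11}, and then pass from $\{\,,\}$ to the K\"ahler metric.
\begin{lemma}\label{L:onefactor}
    As operators on $\mfu$,
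    \begin{equation*}
        \sum_j \pi(y_j)^\dagger \pi(y_j)
            + 2 \sum_k \pi(x_k^*)^\dagger \pi(x_k^*) = J_\delta.
    \end{equation*}
\end{lemma}
\begin{proof}
    The left side does not depend on the choice of orthonormal bases, so it
    commutes with the maximal torus of $K$. Both sides are therefore diagonal
    in the basis of root vectors, and it suffices to compare their quadratic
    forms on a root vector $z$. By Lemma \ref{L:ricci},
    \begin{equation*}
        \{J_\delta z,z\} = \sum_k \|[z^*,x_k]\|^2 - \sum_k \|[z,x_k]\|^2.
    \end{equation*}
    The operator $\mathrm{ad}\, z$ preserves $\mfu$, and its adjoint on $\mfu$
    for $\{\,,\}$ is $\pi(z^*)$. An operator and its adjoint have the same
    Hilbert--Schmidt norm, so the second sum cancels the contribution of the
    $\mfu$-components to the first. Let $v$ run through the orthonormal basis
    $\{y_j\} \cup \{x_k^*\}$ of $\mfp$. What remains is
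    \begin{equation*}
        \sum_{k,v} \big|\{[z^*,x_k],v\}\big|^2
            = \sum_{k,v} \big|\{x_k,[z,v]\}\big|^2 = \sum_v \|\pi(v) z\|^2.
    \end{equation*}
    In other words,
    \begin{equation}\label{E:killing}
        \{J_\delta z,z\} = \sum_j \|\pi(y_j)z\|^2 + \sum_k \|\pi(x_k^*)z\|^2.
    \end{equation}

    Let $c$ be the degree of $z$, and $a_k$ the degree of $x_k$. Since $\mfl$
    preserves degrees, $|\pi(y_j)z|^2 = c\|\pi(y_j)z\|^2$. The numbers
    \begin{equation*}
        n_{kl} = \big|\{\pi(x_k^*)z,x_l\}\big|^2
            = \big|\{z,[x_k,x_l]\}\big|^2
    \end{equation*}
    are symmetric in $k$ and $l$, and vanish unless $a_k + a_l = c$. Hence
    \begin{equation*}
        2\sum_k |\pi(x_k^*)z|^2 = 2\sum_{k,l} a_l n_{kl}
            = \sum_{k,l} (a_k+a_l) n_{kl} = c \sum_k \|\pi(x_k^*)z\|^2.
    \end{equation*}
    As $(J_\delta z,z) = c\{J_\delta z,z\}$, multiplying (\ref{E:killing}) by
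    $c$ gives the result.
\end{proof}

\subsection{Calculation of the curvature operator}

Formulas for the components of $R$ in a basis of root vectors can be found in
\cite{It78} and \cite{CT13}. We need a version in which the dependence on the
degrees factors.
\begin{prop}\label{P:tensor}
    Let $x,y,z,w \in \mfu$ have degrees $a,b,c,d$. Put $s = a+c$ and
    \begin{equation*}
        p = \la [x,y^*],[z,w^*] \ra, \qquad q = \la [x,w^*],[z,y^*] \ra.
    \end{equation*}
    Then
    \begin{equation}\label{E:tensor}
        s\, R(x,\overline{y},z,\overline{w}) =
            \min(a,b)\min(c,d)\, p + \min(a,d)\min(c,b)\, q.
    \end{equation}
\end{prop}
\begin{proof}
    Both sides vanish unless $b+d=s$, so we assume this. By (\ref{E:endo}),
    \begin{equation*}
        R(x,\overline{y},z,\overline{w}) = (\Lambda([x,y^*])z,w)
            - (\pi(y^*)z,\pi(x^*)w) + (\Lambda(x)z,\Lambda(y)w).
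    \end{equation*}
    Invariance of $\la\,,\ra$ gives $p = \{[[x,y^*],z],w\}$ and $q =
    \{[y^*,z],[x^*,w]\}$. The Jacobi identity then gives $\{[x,z],[y,w]\} =
    q-p$.

    By Lemma \ref{L:connection}, the first of the three inner products is
    $\min(c,d)\, p$. The vectors $[y^*,z]$ and $[x^*,w]$ have degree $c-b$, so
    the second is $\max(c-b,0)\, q$. Lemma \ref{L:connection} also shows that
    $\Lambda(x)z = \frac{c}{s}[x,z]$ and $\Lambda(y)w = \frac{d}{s}[y,w]$, so
    the third is $\frac{cd}{s}(q-p)$. Therefore
    \begin{equation*}
        s\, R(x,\overline{y},z,\overline{w}) = \big(s\min(c,d) - cd\big)\, p
            + \big(cd - s\max(c-b,0)\big)\, q.
    \end{equation*}
    The coefficient of $p$ is $\min(c,d)(s - \max(c,d)) = \min(c,d)\min(a,b)$.
    If $c \leq b$, then $d \leq a$ and the coefficient of $q$ is $cd$. If $c >
    b$, then $d > a$ and the coefficient of $q$ is $sb - c(s-d) = ab$. In both
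    cases it equals $\min(a,d)\min(c,b)$.
\end{proof}

Let $v$ run through a basis of $\mfg$ which is orthonormal for $\{\,,\}$, and
define an operator on $\mfu \otimes \mfu$ by
\begin{equation*}
    \Omega = \sum_v \Lambda(v) \otimes \Lambda(v^*).
\end{equation*}
The vectors $v^*$ form the dual basis for $\la\,,\ra$, so $\Omega$ is
independent of the basis. If $\Lambda$ were a representation, $\Omega$ would be
the split Casimir operator.
\begin{cor}\label{C:casimir}
    If $A \in S^2\mfu$ has weight $\lambda$, then $\la \xi,\lambda \ra\, R(A) =
    2(\Omega A,A)$.
\end{cor}
\begin{proof}
    In the notation of Proposition \ref{P:tensor}, Lemma \ref{L:connection}
    gives
    \begin{align*}
        (\Omega(x \otimes z), y \otimes w) & = \min(a,b)\min(c,d)
            \sum_v \la v,[x,y^*] \ra \la v^*,[z,w^*] \ra \\
            & = \min(a,b)\min(c,d)\, p.
    \end{align*}
    Exchanging $y$ and $w$ gives the other term of (\ref{E:tensor}), so
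    \begin{equation*}
        s\,(Q(x \otimes z), y \otimes w) =
            (\Omega(x \otimes z), y \otimes w + w \otimes y).
    \end{equation*}
    The tensor $A$ is symmetric, and is a sum of tensors $x \otimes z$ with $s
    = \la \xi,\lambda \ra$. The corollary follows by sesquilinearity.
\end{proof}

\subsection{Proof of Theorem \ref{T:squares}}

An element $v \in \mfp$ acts on $\mfu \otimes \mfu$ by $\Lambda(v) \otimes 1 +
1 \otimes \Lambda(v)$. On $\mfu \otimes \mfu$ we therefore have
\begin{align*}
    \pi(v)^\dagger \pi(v) = {} & \Lambda(v)^\dagger\Lambda(v) \otimes 1
        + 1 \otimes \Lambda(v)^\dagger\Lambda(v) \\
        & + \Lambda(v^*) \otimes \Lambda(v) + \Lambda(v) \otimes \Lambda(v^*).
\end{align*}
Sum this over $v = y_j$ with coefficient $1$, and over $v = x_k^*$ with
coefficient $2$. By Lemma \ref{L:onefactor}, the first line contributes
$J_\delta \otimes 1 + 1 \otimes J_\delta$. Since $\{y_j^*\}$ is also an
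orthonormal basis of $\mfl$, the second line contributes
\begin{equation*}
    2\sum_j \Lambda(y_j) \otimes \Lambda(y_j^*) + 2\sum_k \Big(
        \Lambda(x_k) \otimes \Lambda(x_k^*)
        + \Lambda(x_k^*) \otimes \Lambda(x_k) \Big) = 2\Omega.
\end{equation*}
So the right side of (\ref{E:squares}) is $\la \delta,\lambda \ra |A|^2 +
2(\Omega A,A)$. By Corollary \ref{C:casimir} this is the left side. \qed

\section{The Gauss equation argument for $\CQB$}\label{S:gauss}

For $i \in \Sigma$, define a positive-semidefinite form on $\mfu$ by $g_i(x,y)
= \{J_{\omega_i}x,y\}$. By Lemma \ref{L:ricci}, the metric $g = g_\xi$ and its
Ricci tensor are
\begin{equation}\label{E:decomp}
    g = \sum_{i \in \Sigma} \xi_i g_i, \qquad
        \Ric = \sum_{i \in \Sigma} \delta_i g_i.
\end{equation}
It is classical that each $g_i$ is pulled back from a projective space, and
this bounds the curvature from above.
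\begin{lemma}\label{L:gauss}
    $R(A) \leq 2\sum_{i \in \Sigma} \xi_i\, (g_i \otimes g_i)(A)$ for all $A
    \in \mfu \otimes \mfu$.
\end{lemma}
\begin{proof}
    Let $V_i$ be the irreducible $G$-module of lowest weight $-\omega_i$, with
    a $K$-invariant inner product and a unit lowest weight vector $v_i$. The
    line through $v_i$ is stable under $P$, so it defines an equivariant
    holomorphic map $\phi_i : M \to \PP(V_i)$. For roots $\alpha$ of $\mfu$,
    the vectors $e_\alpha v_i$ are orthogonal to each other and to $v_i$.
    Moreover
    \begin{equation*}
        e_\alpha^* e_\alpha v_i = -[e_\alpha,e_\alpha^*] v_i
            = \la \omega_i,\alpha \ra v_i,
    \end{equation*}
    so $e_\alpha v_i$ has squared length $\la \omega_i,\alpha \ra$. Thus
    $\phi_i$ pulls the Fubini--Study metric back to $g_i$.

    Give $\prod_{i \in \Sigma} \PP(V_i)$ the product metric whose $i$th factor
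    is $\xi_i$ times the Fubini--Study metric, and let $\widetilde{R}$ be its
    curvature. By (\ref{E:decomp}), the $\phi_i$ define a holomorphic isometric
    immersion of $M$ into this product. Its second fundamental form $\sigma$ is
    complex bilinear on $T^{1,0}M$, and the Gauss equation reads
    \begin{equation*}
        R(x,\overline{y},z,\overline{w}) =
            \widetilde{R}(x,\overline{y},z,\overline{w})
            - (\sigma(x,z),\sigma(y,w)).
    \end{equation*}
    Hence $R(A) = \widetilde{R}(A) - |\sigma(A)|^2 \leq \widetilde{R}(A)$. If
    $A^t$ is the transpose of $A$, then the formula for the Fubini--Study
    curvature gives
    \begin{equation*}
        \widetilde{R}(A) = \sum_{i \in \Sigma} \xi_i\,
            (g_i \otimes g_i)(A, A + A^t).
    \end{equation*}
    The lemma now follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cqb}]
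    Write $A = \sum A_{\alpha\beta}\, e_\alpha \otimes e_\beta$, and for $i,j
    \in \Sigma$ put
    \begin{equation*}
        N_{ij} = (g_i \otimes g_j)(A) = \sum_{\alpha,\beta}
            \la \omega_i,\alpha \ra \la \omega_j,\beta \ra
            |A_{\alpha\beta}|^2 \geq 0.
    \end{equation*}
    By (\ref{E:decomp}) we have $(g \otimes \Ric)(A) = \sum_{i,j} \xi_i
    \delta_j N_{ij}$. So Lemma \ref{L:gauss} gives
    \begin{equation*}
        R(A) \leq 2\sum_i \xi_i N_{ii}
            \leq \frac{2}{\iota} \sum_i \xi_i \delta_i N_{ii}
            \leq \frac{2}{\iota}\, (g \otimes \Ric)(A).
    \end{equation*}
    Proposition \ref{P:tensor} with $x=y=z=w=e_i$ has $p = q = \la
    \alpha_i,\alpha_i \ra$, and gives
    \begin{equation}\label{E:simple}
        R(e_i \otimes e_i) = \la \xi,\alpha_i \ra \la \alpha_i,\alpha_i \ra
            = \frac{2}{\delta_i}\, (g \otimes \Ric)(e_i \otimes e_i).
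    \end{equation}
    This proves the inequality and the statement about equality. Since $\iota
    \geq 2$, the form $\CQB$ is nonnegative. By (\ref{E:simple}), its null
    space contains $e_i \otimes e_i$ whenever $\delta_i = 2$.

    Conversely, Lemma \ref{L:gauss} shows that
    \begin{equation*}
        \CQB(A) \geq \sum_i \xi_i (\delta_i - 2) N_{ii}
            + \sum_{i \neq j} \xi_i \delta_j N_{ij}.
    \end{equation*}
    Suppose that $\CQB(A)=0$ and $A_{\alpha\beta} \neq 0$. The supports of
    $\alpha$ and $\beta$ both meet $\Sigma$. If $i \in \Sigma$ lies in the
    support of $\alpha$, and $j \in \Sigma$ lies in the support of $\beta$,
    then $N_{ij} > 0$. This forces $i=j$ and $\delta_i=2$. So both supports
    meet $\Sigma$ in the single node $i$, which by (\ref{E:deltai}) is not
    joined to any node outside $\Sigma$. The support of a root is connected, so
    $\alpha = \beta = \alpha_i$.
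\end{proof}

\section{Sharpness and the Einstein condition}\label{S:examples}

\subsection{Proof of Proposition \ref{P:sharp}}

Take $g = g_\delta$. Suppose that $A \in S^2\mfu$ is killed by
$\overline{\mfu}$ and spans a one-dimensional $\mfl$-module of weight
$\lambda$. Then $\la \lambda,\rho_\mfl \ra = 0$, and (\ref{E:highest}) gives
\begin{equation*}
    R(A) = \left( \frac{\la \lambda,\lambda \ra}{\la \delta,\lambda \ra} - 1
        \right) |A|^2.
\end{equation*}
By Theorem \ref{T:einstein}, it suffices to find such an $A$ for which equality
holds in (\ref{E:rootbound}).

For the quadric, the roots of $\mfu$ are $\eps_1 \pm \eps_j$ with $j>1$, so
$\delta = n\eps_1$ and $\nu = n$. The algebra $\overline{\mfu}$ acts by zero.
Let $A$ be the $\mathfrak{so}_n$-invariant element of $S^2\mfu$. Then $\lambda
= 2\eps_1$, so $\la \lambda,\lambda \ra = 4$ and $\la \delta,\lambda \ra = 2n$.

For the point-hyperplane flags, $\Sigma = \{1,r\}$. We have $\delta = r\theta$,
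where $\theta$ is the highest root, and hence $\nu = 2r$. In terms of matrix
units, let
\begin{equation*}
    A = \sum_{j=2}^{r} \left( E_{1j} \otimes E_{j,r+1}
        + E_{j,r+1} \otimes E_{1j} \right).
\end{equation*}
None of the roots occurring here is a sum of two roots of $\mfu$, so
$\overline{\mfu}$ kills $A$. The line through $A$ is an $\mfl$-module of weight
$\theta$, and $\la \theta,\theta \ra = 2$ while $\la \delta,\theta \ra = 2r$.
\qed

\subsection{Proof of Proposition \ref{P:noneinstein}}

Let $\mfg = \mathfrak{sl}_6$ with the trace form, and let $\Sigma$ contain all
five nodes, so that $\delta = 2\rho$. For small $t > 0$, take
\begin{equation*}
    \xi = \omega_1 + t^2(\omega_2 + \omega_3 + \omega_4) + t\,\omega_5,
    \qquad A = \sum_{j=2}^{5} \frac{1}{j-1}\, E_{j6} \otimes E_{1j}.
\end{equation*}
For $2 \leq j \leq 5$, the degree of $E_{j6}$ is $t + O(t^2)$ and the degree of
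$E_{1j}$ is $1 + O(t^2)$. Also $\Ric(E_{1j},\overline{E_{1j}}) = 2(j-1)$. With
$H = 1 + \frac12 + \frac13 + \frac14 = \frac{25}{12}$, this gives
\begin{equation*}
    (g \otimes \Ric)(A) = 2Ht + O(t^2).
\end{equation*}
Now apply Proposition \ref{P:tensor} with $x = E_{j6}$, $y = E_{l6}$, $z =
E_{1j}$, and $w = E_{1l}$, where $2 \leq j,l \leq 5$. We have $[x,w^*] = 0$, so
$q=0$. If $j \neq l$, then $[x,y^*] = E_{jl}$ and $[z,w^*] = -E_{lj}$. If
$j=l$, these brackets are $E_{jj} - E_{66}$ and $E_{11} - E_{jj}$. In either
case $p=-1$, and so $R(x,\overline{y},z,\overline{w}) = -t + O(t^2)$. Summing
over $j$ and $l$ gives
\begin{equation*}
    \dCQB(A) = H(2-H)\,t + O(t^2).
\end{equation*}
Since $H > 2$, this is negative for small $t$. \qed

\end{document}
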